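\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Uh}{U_{h}(\g)}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbf{e}}
\newcommand{\F}{\mathbf{f}}
\newcommand{\Vt}{\widetilde{V}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Df}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum superalgebra invariants and the Kontsevich integral]
{Quantum superalgebra invariants and the Kontsevich integral: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

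\begin{abstract}
A finite dimensional module over a Lie superalgebra of type A--G determines a
quantum invariant of links and a weight system. Geer proved that the weight
system, applied to the Kontsevich integral, returns the quantum invariant. His
proof depends on the functorial quantization of Lie superbialgebras and its
compatibility with doubles. In this paper we give a short proof which needs
neither. We show that an explicit twist, due to \v{S}evera, makes Drinfeld's
$R$-matrix triangular. The generators and relations of the quantum group are
then read off from the $R$-matrix axioms.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a Lie superalgebra of type A--G and let $V$ be a finite dimensional
$\g$-module. Two $\C[[h]]$-valued invariants of framed links are attached to
this pair:
\begin{enumerate}
\item the Reshetikhin--Turaev invariant $Q_{\g,V}$ of the Drinfeld--Jimbo
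superalgebra $\Uh$,
\item the image $W_{\g,V}\circ Z$ of the Kontsevich integral under the weight
system of $(\g,V)$.
\end{enumerate}
The main theorem of Geer's paper \cite{G} is the equality
\begin{equation}\label{E:main}
Q_{\g,V}=W_{\g,V}\circ Z,
\end{equation}
together with its analogue for $(1,1)$-tangles. Our purpose is to give a simpler
proof of both statements (Theorem \ref{T:main}).

The difficulty is to show that $\Uh$ is a twist of Drinfeld's quasi-Hopf
superalgebra $U(\g)[[h]]$. For semisimple Lie algebras Drinfeld \cite{Dr1,Dr2}
proved this by deformation theory, and \eqref{E:main} was deduced by Le and
Murakami \cite{LM} and Kassel \cite{Kas}. The cohomology vanishing used by
Drinfeld fails for superalgebras. Geer \cite{G1} therefore followed Etingof and
Kazhdan \cite{EK1,EK6}. In that approach one quantizes general Lie
superbialgebras, compares the result with a second, functorial quantization, and
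proves that quantization commutes with duals and doubles. One then quantizes a
Borel subalgebra without Serre relations and matches the kernel of a Hopf pairing
with the relations of $\Uh$. The later treatments \cite{G2,EG} follow the same
plan, and we know of no other proof covering all the types A--G.

Our argument takes place in $U(\g)[[h]]$ for the given $\g$ and has two steps.
In \S\ref{S:twist} we write down a twist $J$ which removes the associator, and we
use one hexagon to compute $R=J_{21}e^{ht/2}J^{-1}$ modulo
$U(\g)\otimes\n_-U(\g)$. In \S\ref{S:recognize} we show that this congruence
forces the twisted algebra to be $\Uh$. The tool there is that a primitive
element of $U(\g)$ lies in $\g$. We compute no cohomology, use no Hopf pairing,
and never need the explicit form of the quantum Serre relations.

Several of the ideas are borrowed. The twist is the Borel case of a construction
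of \v{S}evera \cite[\S\S3--4]{Sev}; we include its short proof. The use of Verma
modules for this purpose goes back to Kazhdan and Lusztig \cite{KL} and to
\cite{EK1}. Kazhdan and Lusztig also construct Chevalley generators directly, for
simple Lie algebras, with the help of hypergeometric identities (see \cite{NT}).
Recovering generators from an $R$-matrix is in the spirit of \cite{FRT}, and
viewing the Serre relations as the vanishing of skew-primitive elements is
familiar from \cite[Chapter 1]{Lu} and the theory of Nichols algebras. Arguments
with leading terms are standard since Drinfeld's work. What we add is the
congruence \eqref{E:cong} and its use in \S\ref{S:recognize}.

Apart from textbook material, we assume only what goes into the definition of the
two sides of \eqref{E:main}: the Drinfeld associator, and the existence of $\Uh$
with its $R$-matrix and ribbon structure. These are stated in \S\ref{S:prelim}.

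\section{Preliminaries}\label{S:prelim}

In this section we fix notation and define the two invariants. We work over $\C$.
Modules are $\mathbb{Z}_2$-graded, morphisms are even, $\bar x$ is the parity of
$x$, and $\tau$ is the signed flip. Brackets are supercommutators. Tensor
products over $\C[[h]]$ are $h$-adically completed.

\subsection{Lie superalgebras of type A--G}\label{SS:g}

Let $\g$ be of type A--G, including $D(2,1;\alpha)$, with its standard simple
roots $\alpha_i$ and a nondegenerate even supersymmetric invariant form $(\,,)$.
Let $\Lambda$ be the free abelian group on the $\alpha_i$. We write $\beta>0$ if
$\beta\in\Lambda$ is a nonempty sum of simple roots. Each $\beta\in\Lambda$
defines a linear form on the Cartan subalgebra $\h$. (In type $A(n,n)$ this form
does not determine $\beta$, which is why we grade by $\Lambda$.) We use the
following properties \cite{K}.
\begin{itemize}
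\item[(G1)] The algebra $\g=\n_-\oplus\h\oplus\n_+$ is $\Lambda$-graded, and its
degree zero part $\h$ is even and abelian. The subalgebra $\n_+$ is generated by
elements $e_i$ of degree $\alpha_i$, and $\n_-$ by elements $f_i$ of degree
$-\alpha_i$. The form pairs $\g_\beta$ with $\g_{-\beta}$, and $(e_i,f_i)=1$.
\item[(G2)] $[a,x]=\beta(a)x$ for $a\in\h$ and $x\in\g_\beta$. If $\beta\neq0$
and $\g_\beta\neq0$, then $\beta$ is nonzero on $\h$.
\item[(G3)] Neither $\n_+$ nor $\n_-$ contains a nonzero ideal of $\g$.
\end{itemize}
The invariant tensor dual to the form is $t=t_0+t_++\tau(t_+)$, where
$t_0\in\h\otimes\h$ and $t_+\in\bigoplus_{\beta>0}\g_\beta\otimes\g_{-\beta}$.
The $\alpha_i$-component of $t_+$ is $s_i\,e_i\otimes f_i$, where
$s_i=(-1)^{\bar e_i}$.

Let $U=U(\g)$, with its usual coproduct $\Delta_0$, counit $\epsilon$ and
antipode $S_0$. By the Poincar\'e--Birkhoff--Witt (PBW) theorem,
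\begin{equation}\label{E:prim}
\{x\in U:\Delta_0x=x\otimes1+1\otimes x\}=\g,\qquad \g\cap\n_-U=\n_- .
\end{equation}
The \emph{leading term} of a nonzero power series in $h$ is its first nonzero
coefficient. A series has degree $\beta$ if all its coefficients do.

Define $H_\beta\in\h$ by $(H_\beta,a)=\beta(a)$, and put
\[
K_\beta=e^{hH_\beta/2},\qquad K_i=K_{\alpha_i},\qquad P=e^{ht_0/2}.
\]
If $x$ has degree $\beta$, then $[t_0,x\otimes1]=x\otimes H_\beta$, and so
\begin{equation}\label{E:conj}
P^{-1}(x\otimes1)P=x\otimes K_{-\beta},\qquad
P^{-1}(1\otimes x)P=K_{-\beta}\otimes x.
\end{equation}

\subsection{The quantum group invariants}\label{SS:Q}

The $h$-adically complete superalgebra $\Uh$ has generators $\h$, $E_i$, $F_i$,
with the degrees and parities of $\h$, $e_i$, $f_i$. Its relations are
\begin{gather}
[a,a']=0,\quad [a,E_i]=\alpha_i(a)E_i,\quad [a,F_i]=-\alpha_i(a)F_i
\qquad(a,a'\in\h),\label{E:weights}\\
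[E_i,F_j]=\delta_{ij}\,(K_i-K_i^{-1})/h,\label{E:EF}
\end{gather}
and the quantum Serre-type relations. Each of the latter is a
$\Lambda$-homogeneous polynomial in the $E_i$ alone or in the $F_i$ alone. (We
have rescaled the customary $F_i$ by a unit of $\C[[h]]$.)

Recall that an \emph{$R$-matrix} for a coproduct $\Delta$ is an even invertible
element $R$ with
\begin{equation}\label{E:Raxioms}
(\Delta\otimes1)R=R_{13}R_{23},\qquad(1\otimes\Delta)R=R_{13}R_{12},\qquad
R\,\Delta(x)=\Delta^{op}(x)R .
\end{equation}
In this paper $R$ is called \emph{triangular} if
$R=P(1+\sum_{\beta>0}\Theta_\beta)$, where $\Theta_\beta$ has bidegree
$(\beta,-\beta)$ and is divisible by $h$. The construction of $\Uh$ in
\cite{Yam,KT} gives the following; our conventions are those of
\cite[\S3.3]{G1}.
\begin{itemize}
\item[(U1)] $\Uh$ is a topologically free Hopf superalgebra. It reduces to $U$
modulo $h$, with $E_i,F_i$ reducing to $e_i,f_i$. The elements of $\h$ are
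primitive and
\begin{equation}\label{E:coprod}
\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad
\Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i .
\end{equation}
\item[(U2)] Its universal $R$-matrix $R_h$ is triangular.
\end{itemize}
(In type $A(n,n)$ one passes from $\mathfrak{gl}(n+1|n+1)$ to
$\mathfrak{sl}(n+1|n+1)$ and sets the identity matrix equal to zero, keeping the
same $\Theta_\beta$. This is possible because, by \eqref{E:conj}, the axioms for
$P^{-1}R_h$ involve $P$ only through the $K_\beta$.)

The $\Uh$-modules which are free of finite rank over $\C[[h]]$ form a ribbon
category. The braiding is $\tau R_h$. The ribbon twist is the action of
$(S(u)u)^{-1/2}\equiv1\bmod h$, where $u$ is the Drinfeld element. An object of a
ribbon category determines a functor on framed oriented tangles \cite{RT}, which
we call its \emph{RT functor}.

\begin{Df}\label{D:quant}
A \emph{quantization} $\Vt$ of a finite dimensional $\g$-module $V$ is a
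$\Uh$-module structure on $V[[h]]$ which reduces to $V$ modulo $h$, and in which
$\h$ acts by the same operators as on $V$.
\end{Df}

The module used in \cite{G} is of this kind: it is the pullback of $V[[h]]$ along
an isomorphism $\Uh\to U[[h]]$ which is the identity on $\h$ and modulo $h$ (see
\cite[\S1.1]{G2}). We do not assume that quantizations exist. We will construct
one, and prove \eqref{E:main} for all of them.

The invariant $Q_{\g,V}$ is the restriction to links of the RT functor of $\Vt$.
If $\End_\g(V)=\C$, then $\End_{\Uh}(\Vt)=\C[[h]]$, as one sees order by order in
$h$. In this case the functor assigns a scalar $\widehat Q_{\g,V}$ to each framed
$(1,1)$-tangle.

\subsection{Weight systems and the Kontsevich integral}\label{SS:Z}

Let $\Phi(x,y)$ be the Drinfeld associator \cite{Dr1,Dr2}. It is a series in two
noncommuting variables which satisfies the pentagon and hexagon equations, and it
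equals $1$ when $x$ and $y$ commute. The \emph{Drinfeld category} $\D$ has all
$\g$-modules as objects and $\Hom_\g(X,Y)[[h]]$ as morphisms. It is a braided
tensor category, with the usual tensor product, associativity constraint
$\Phi=\Phi(ht_{12},ht_{23})$ and braiding $c=\tau e^{ht/2}$. Its finite
dimensional objects form a ribbon category $\D_f$, whose ribbon twist is the
identity modulo $h$ \cite[XX.6--7]{Kas}.

The same formulas, with a chord in place of $t$, define the ribbon category
$\A[[h]]$ of chord diagrams on tangles. As in \cite{G} and \cite[XX]{Kas}, the
Kontsevich integral $Z$ is the RT functor of the object $(+)$ of $\A[[h]]$. The
weight system labels the strands of a diagram by $V$ and replaces each chord by
$t$. It gives a scalar $W_{\g,V}$ on closed diagrams and, if $\End_\g(V)=\C$, a
scalar $\widehat W_{\g,V}$ on diagrams on $(1,1)$-tangles. Replacing chords by
$t$ turns each structure morphism of $\A[[h]]$ into that of $\D_f$. Hence
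$W_{\g,V}\circ Z$ and $\widehat W_{\g,V}\circ Z$ are the values of the RT functor
of $V\in\D_f$.

\section{A twist arising from the Verma module}\label{S:twist}

In this section we remove the associator and obtain the one fact about the
resulting $R$-matrix that we will need.

\begin{prop}\label{P:J}
There is an even element $J\in U^{\otimes2}[[h]]$ of total degree zero, with
$J\equiv1\bmod h$ and $(\epsilon\otimes1)J=(1\otimes\epsilon)J=1$, such that
\begin{equation}\label{E:cocycle}
J_{12}\,(\Delta_0\otimes1)(J)=J_{23}\,(1\otimes\Delta_0)(J)\,\Phi,
\end{equation}
and such that $R=J_{21}e^{ht/2}J^{-1}$ satisfies
\begin{equation}\label{E:cong}
P^{-1}R-1\in(U\otimes\n_-U)[[h]].
\end{equation}
\end{prop}

\begin{proof}
As Mac Lane's coherence theorem allows, we omit associativity constraints when
composing morphisms of $\D$.

\emph{The Verma module.} Let $M=U/U(\h+\n_+)$, with generator $m$. Define
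$\g$-maps $\delta:M\to M\otimes M$ and $\epsilon:M\to\C$ by
$\delta(m)=m\otimes m$ and $\epsilon(m)=1$. Since $t(m\otimes m)=0$, the
associator fixes $m\otimes m\otimes m$. So $\delta$ is coassociative in $\D$,
with counit $\epsilon$. For $\g$-modules $X,Y$ put
\[
j_{X,Y}=(1\otimes c_{M,X}\otimes1)(\delta\otimes1\otimes1):
M\otimes(X\otimes Y)\to(M\otimes X)\otimes(M\otimes Y).
\]
For a third module $N$ we have, in $\D$,
\begin{equation}\label{E:j}
(j_{X,Y}\otimes1)\,j_{X\otimes Y,N}=(1\otimes j_{Y,N})\,j_{X,Y\otimes N}.
\end{equation}
Indeed, each side splits $M$ into three copies, and braids the third past
$X\otimes Y$ and the second past $X$.

\emph{Coinvariants.} Let $C(X)$ be the $\h$-module $X/\n_-X$, and let
\[
\pi_X:X\to C(X),\qquad p:C(X\otimes Y)\to C(X)\otimes C(Y)
\]
be the natural projections. Each term of $t-t_0$ has a factor in $\n_-$, so
$p\,C(t)=t_0\,p$. Therefore
\begin{equation}\label{E:pc}
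p\,C(c_{X,Y})=\tau P\,p .
\end{equation}
Likewise, the projection to $C(X)\otimes C(Y)\otimes C(N)$ turns $t_{12}$ and
$t_{23}$ into commuting operators, and hence turns $\Phi$ into the identity.

\emph{The twist.} Since $M$ is free over $U(\n_-)$ on $m$, the map
\[
\iota_X:X\to C(M\otimes X),\qquad v\mapsto[m\otimes v],
\]
is a natural isomorphism of $\h$-modules. Its inverse is
$[xm\otimes v]\mapsto S_0(x)v$ for $x\in U(\n_-)$. Define an operator $J$ on
$(X\otimes Y)[[h]]$ by
\[
(\iota_X\otimes\iota_Y)\,J=p\;C(j_{X,Y})\;\iota_{X\otimes Y}.
\]
We have $j_{X,Y}(m\otimes v\otimes w)=B\,(m\otimes v\otimes m\otimes w)$, where
$B\in U^{\otimes4}[[h]]$ is a fixed series in the $ht_{kl}$ with constant term
$1$. Define $\rho:U\otimes U\to U$ by $\rho(x\otimes y)=S_0(x_-)y$, where
$x_-\in U(\n_-)$ and $x_-m=xm$. Then $J$ is the action of the element
$(\rho\otimes\rho)(B)$, which is even, of degree zero and equal to $1$ modulo
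$h$.

Apply $C$ to \eqref{E:j} and project to
$C(M\otimes X)\otimes C(M\otimes Y)\otimes C(M\otimes N)$. The associator of the
target disappears, and that of $X\otimes Y\otimes N$ remains. For $X=Y=N=U$ the
result is \eqref{E:cocycle}.

\emph{The congruence.} Applying $\epsilon$ to the second copy of $M$ turns
$j_{X,Y}$ into the identity. Applying it to the first copy turns $j_{Y,X}$ into
$c_{M,Y}\otimes1$. Since $C(\epsilon\otimes1)\iota_Y=\pi_Y$, we get
\[
(\iota_X\otimes\pi_Y)J=p\,\iota_{X\otimes Y},\qquad
(\pi_Y\otimes\iota_X)J=p\,C(c_{M,Y}\otimes1)\,\iota_{Y\otimes X}.
\]
For $Y=\C$ these are the counit conditions. For general $Y$, the hexagon
$(c_{M,Y}\otimes1)(1\otimes c_{X,Y})=c_{M\otimes X,Y}$ and \eqref{E:pc} give
\[
(\pi_Y\otimes\iota_X)\,J\,c_{X,Y}
=p\,C(c_{M\otimes X,Y})\,\iota_{X\otimes Y}
=\tau P\,p\,\iota_{X\otimes Y}
=\tau P\,(\iota_X\otimes\pi_Y)\,J .
\]
Now $Jc_{X,Y}J^{-1}=\tau R$, and $\iota_X$, $\pi_Y$ are $\h$-linear. Thus
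$(1\otimes\pi_Y)P^{-1}R=1\otimes\pi_Y$. Taking $X=Y=U$ and evaluating on
$1\otimes1$ gives \eqref{E:cong}.
\end{proof}

From now on $U[[h]]$ carries the coproduct $\Delta=J\Delta_0(\cdot)J^{-1}$.
Equation \eqref{E:cocycle} says that the gauge transformation $J$ makes the
associator trivial. So $(U[[h]],\Delta)$ is a superbialgebra with $R$-matrix $R$
\cite[XV.3]{Kas}. The elements of $\h$ remain primitive, because $J$ has degree
zero.

\section{The quantum group arising from the $R$-matrix}\label{S:recognize}

In this section we identify $(U[[h]],\Delta,R)$ with $(\Uh,\Delta,R_h)$.

\subsection{Triangularity}

Write $R=P(1+\Theta)$ and $\Theta=\sum_{\beta\in\Lambda}\Theta_\beta$, where
$\Theta_\beta$ has bidegree $(\beta,-\beta)$. Each $\Theta_\beta$ is divisible by
$h$. As $\h$ is primitive, $P$ satisfies the first two axioms in
\eqref{E:Raxioms}. By \eqref{E:conj}, those two axioms for $R$ therefore read
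\begin{align}
(\Delta\otimes1)\Theta_\beta
&=K^{(2)}_{\beta}\Theta_\beta^{13}+\Theta_\beta^{23}
+\sum_{\gamma+\gamma'=\beta}K^{(2)}_{\gamma}\Theta_\gamma^{13}\Theta_{\gamma'}^{23},
\label{E:hex1}\\
(1\otimes\Delta)\Theta_\beta
&=K^{(2)}_{-\beta}\Theta_\beta^{13}+\Theta_\beta^{12}
+\sum_{\gamma+\gamma'=\beta}K^{(2)}_{-\gamma}\Theta_\gamma^{13}\Theta_{\gamma'}^{12},
\label{E:hex2}
\end{align}
where $K^{(2)}_\gamma=1\otimes K_\gamma\otimes1$.

\begin{lemma}\label{L:tri}
$R$ is triangular, and $\Theta\equiv ht_+\bmod h^2$.
\end{lemma}

\begin{proof}
Suppose $\Theta_\beta\ne0$ for some $\beta\not>0$. Choose such a $\beta$ for which
the order $k$ of $\Theta_\beta$ in $h$ is least, and let $r$ be the leading term.
If $\gamma+\gamma'=\beta$, then $\gamma\not>0$ or $\gamma'\not>0$, so the sum in
\eqref{E:hex2} is divisible by $h^{k+1}$. Hence
$(1\otimes\Delta_0)r=r_{13}+r_{12}$. Also $r\in U\otimes\n_-U$ by \eqref{E:cong}.
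By \eqref{E:prim} we get $r\in U\otimes\n_-$, so $\beta>0$, a contradiction.

Next, $R_{21}R=Je^{ht}J^{-1}\equiv1+ht\bmod h^2$. Comparing the terms whose first
factor has positive degree gives the second assertion.
\end{proof}

\subsection{Generators}

\begin{lemma}\label{L:gen}
We have $\Theta_{\alpha_i}=s_ih\,\E_i\otimes\F_i$, where $\E_i,\F_i\in U[[h]]$
have degrees $\alpha_i,-\alpha_i$, reduce to $e_i,f_i$ modulo $h$, and satisfy
\eqref{E:coprod}.
\end{lemma}

\begin{proof}
For $\beta=\alpha_i$ the sums in \eqref{E:hex1} and \eqref{E:hex2} vanish, by
Lemma \ref{L:tri}. Write $\Theta_{\alpha_i}=s_ih\sum_b b\otimes y_b$, where $b$
runs over a basis of $U_{\alpha_i}$ containing $e_i$ and $y_b\to0$ $h$-adically.
Put $\F_i=y_{e_i}$. By Lemma \ref{L:tri}, modulo $h$ we have $\F_i\equiv f_i$, and
$y_b\equiv0$ for $b\ne e_i$. By \eqref{E:hex2} every $y_b$ solves
\[
\Delta y=y\otimes1+K_i^{-1}\otimes y,\qquad\deg y=-\alpha_i .
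\]
Modulo $h$, any solution $y$ is primitive and so lies in $\g_{-\alpha_i}=\C f_i$.
Thus $y=\lambda\F_i+hy'$, where $\lambda\in\C$ and $y'$ is again a solution.
Iterating, $y\in\C[[h]]\F_i$. Write $y_b=\lambda_b\F_i$ and put
$\E_i=\sum_b\lambda_bb$. This gives the factorization, and \eqref{E:hex1} gives
the formula for $\Delta\E_i$.
\end{proof}

\subsection{Relations}

The elements $\E_i,\F_i$ satisfy \eqref{E:weights} because of their degrees. The
other relations come from the third axiom in \eqref{E:Raxioms}.

\begin{lemma}\label{L:skew}
The elements $\E_i,\F_i$ satisfy \eqref{E:EF}. Moreover, suppose that $\beta>0$ is
not a simple root, and that $x,y\in U[[h]]$ have degrees $\beta,-\beta$ and
satisfy
\begin{equation}\label{E:skew}
\Delta x=x\otimes K_\beta+1\otimes x,\qquad
\Delta y=y\otimes1+K_{-\beta}\otimes y .
\end{equation}
Then $x=y=0$.
\end{lemma}

\begin{proof}
Let $x,y$ of degrees $\beta,-\beta$ satisfy \eqref{E:skew}, at first for any
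$\beta>0$. The third axiom and \eqref{E:conj} give
\begin{align*}
(1+\Theta)(x\otimes K_\beta+1\otimes x)&=(x\otimes K_{-\beta}+1\otimes x)(1+\Theta),\\
(1+\Theta)(y\otimes1+K_{-\beta}\otimes y)&=(y\otimes1+K_{\beta}\otimes y)(1+\Theta).
\end{align*}
In the first equation, take the terms whose first factor has degree $\alpha_j$.
They give
$[1\otimes x,\Theta_{\alpha_j}]=\delta_{\beta,\alpha_j}\,x\otimes(K_j-K_j^{-1})$,
that is,
\[
s_j(-1)^{\bar x\bar e_j}\,h\;\E_j\otimes[x,\F_j]
=\delta_{\beta,\alpha_j}\;x\otimes(K_j-K_j^{-1}).
\]
For $x=\E_i$ this is \eqref{E:EF}.

If $\beta$ is not simple, we get $[x,\F_j]=0$ for all $j$. Suppose $x\neq0$. Its
leading term is primitive by \eqref{E:skew}, so it lies in $\g_\beta$, and it
commutes with $\n_-$. By PBW the ideal which it generates lies in $\n_+$,
contradicting (G3). In the same way, the terms of the second equation whose second
factor has degree $-\alpha_j$ give $[\E_j,y]=0$ for all $j$, and hence $y=0$.
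\end{proof}

\begin{lemma}\label{L:serre}
A $\Lambda$-homogeneous polynomial which vanishes on the $E_i\in\Uh$ also vanishes
on the $\E_i$. The same holds for the $F_i$ and the $\F_i$.
\end{lemma}

\begin{proof}
Let $T_\beta$ be the free $\C[[h]]$-module of noncommutative polynomials of degree
$\beta>0$, and let $I_\beta=\{w\in T_\beta:w(E)=0\}$. We show that $w(\E)=0$ for
$w\in I_\beta$, by induction on the height of $\beta$. By (U1) we have
$I_{\alpha_i}=0$, so assume $\beta$ is not simple. Expanding with
\eqref{E:coprod} and \eqref{E:weights} gives
\begin{equation}\label{E:expand}
\Delta\,w(E)=w(E)\otimes K_\beta+1\otimes w(E)
+\sum_{\substack{\gamma+\gamma'=\beta\\ \gamma,\gamma'>0}}
(1\otimes K_\gamma)\,w_{\gamma,\gamma'}(E)
\end{equation}
for certain $w_{\gamma,\gamma'}\in T_\gamma\otimes T_{\gamma'}$. The same formula,
with the same $w_{\gamma,\gamma'}$, holds for the $\E_i$.

The summands of \eqref{E:expand} have distinct bidegrees, so $w(E)=0$ implies
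$w_{\gamma,\gamma'}(E)=0$. Since $\Uh$ is topologically free, its finitely
generated submodules $T_\gamma/I_\gamma$ and $T_{\gamma'}/I_{\gamma'}$ are free,
and their tensor product embeds in $\Uh\otimes\Uh$. Hence
$w_{\gamma,\gamma'}\in I_\gamma\otimes T_{\gamma'}+T_\gamma\otimes I_{\gamma'}$,
and $w_{\gamma,\gamma'}(\E)=0$ by induction. So $x=w(\E)$ satisfies
\eqref{E:skew}, and it vanishes by Lemma \ref{L:skew}. For the $F_i$, repeat the
argument with the second equation of \eqref{E:skew}.
\end{proof}

\subsection{The isomorphism}

The next statement was proved in \cite{G1} with the Etingof--Kazhdan twist in
place of $J$.

\begin{theorem}\label{T:iso}
There is an isomorphism of superbialgebras $\varphi:\Uh\to(U[[h]],\Delta)$ which
is the identity on $\h$ and modulo $h$, and which takes $R_h$ to $R$.
\end{theorem}

\begin{proof}
By Lemmas \ref{L:gen}--\ref{L:serre}, the identity of $\h$ extends to a
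homomorphism of superbialgebras $\varphi$ with $E_i\mapsto\E_i$ and
$F_i\mapsto\F_i$. It is the identity modulo $h$ and both sides are topologically
free, so it is bijective.

Since $\varphi$ preserves degrees, $R'=(\varphi\otimes\varphi)R_h$ is a second
triangular $R$-matrix for $\Delta$. Suppose $R\ne R'$, and let $r$ be the leading
term of $R-R'$. Subtracting the axioms \eqref{E:Raxioms} for $R'$ from those for
$R$ gives
\[
(\Delta_0\otimes1)r=r_{13}+r_{23},\qquad(1\otimes\Delta_0)r=r_{13}+r_{12},\qquad
[r,\Delta_0(\g)]=0 .
\]
So $r$ is an invariant element of $\g\otimes\g$, and by triangularity it lies in
$\n_+\otimes\n_-$. Then $\{(1\otimes\xi)r:\xi\in\g^*\}$ is a nonzero ideal of $\g$
inside $\n_+$, contradicting (G3).
\end{proof}

\section{The Kontsevich integral and the quantum invariants}

In this section we deduce \eqref{E:main}. For a finite dimensional $\g$-module
$V$, let $V^\varphi$ be $V[[h]]$ with $\Uh$ acting through $\varphi$. By Theorem
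\ref{T:iso} this is a quantization of $V$.

\subsection{Independence of the quantization}

A module may have non-isomorphic quantizations, but the invariants do not
distinguish them.

\begin{lemma}\label{L:indep}
Every quantization $\Vt$ of $V$ gives the same $Q_{\g,V}$ as $V^\varphi$. If
$\End_\g(V)=\C$, it also gives the same $\widehat Q_{\g,V}$.
\end{lemma}

\begin{proof}
Through $\varphi^{-1}$, the module $\Vt$ defines a homomorphism
$\sigma:U\to\End(V)[[h]]$ which agrees with the given action on $\h$ and modulo
$h$. Let $0\neq x\in\g_\beta$ with $\beta\ne0$. By (G2) there is $a\in\h$ with
$[\sigma(a),\sigma(x)^k]=k\,\sigma(x)^k$ for all $k$, so $\sigma(x)$ is nilpotent.
As $\sigma(U(\h))\subset\End(V)$, PBW shows that $\sigma(U)$ is finite dimensional
over $\C$. The eigenvalues of any $\sigma(z)$, $z\in U$, are therefore complex
numbers, so its trace and supertrace do not depend on $h$. It follows that each
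element of $\Uh$ has the same trace and supertrace on $\Vt$ as on $V^\varphi$.

These two functions determine the invariants. Indeed, consider a diagram of a link
or $(1,1)$-tangle with $n$ components. Multiplying along each component the
elements of $\Uh$ contributed by crossings, cups and caps gives an element of
$\Uh^{\otimes n}$ which does not depend on the module. The RT functor is obtained
by letting it act and taking the supertrace for each closed component (see
\cite[Chapter 4]{Oht}, with the rule of signs). The scalar on an open component is
the trace divided by $\dim V$.
\end{proof}

\subsection{Main Theorem}

\begin{theorem}[Geer \cite{G}]\label{T:main}
Let $\g$ be a Lie superalgebra of type A--G and let $V$ be a finite dimensional
$\g$-module. Then $V$ has a quantization, and for every quantization
\[
Q_{\g,V}=W_{\g,V}\circ Z\quad\text{on framed links.}
\]
If $\End_\g(V)=\C$, then also
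\[
\widehat Q_{\g,V}=\widehat W_{\g,V}\circ Z\quad\text{on framed $(1,1)$-tangles.}
\]
\end{theorem}

\begin{proof}
By Lemma \ref{L:indep} we may take $\Vt=V^\varphi$. The functor
$X\mapsto X^\varphi$ from $\D_f$ to $\Uh$-modules is fully faithful. By Theorem
\ref{T:iso} the isomorphisms $J:(X\otimes Y)^\varphi\to X^\varphi\otimes Y^\varphi$
are $\Uh$-linear and carry $c_{X,Y}$ to $\tau R_h$. By \eqref{E:cocycle} they make
the functor a braided tensor functor.

This functor also preserves ribbon twists. Let $\theta$ be the ribbon twist of
$\D_f$, let $\theta'$ be the one pulled back from $\Uh$-modules, and put
$\eta=\theta'\theta^{-1}$. The ribbon axioms give
$\eta_{X\otimes Y}=\eta_X\otimes\eta_Y$ and $\eta_{X^*}=(\eta_X)^*$. Naturality of
$\eta$ with respect to the evaluation $X^*\otimes X\to\C$ then gives $\eta_X^2=1$.
Since $\eta_X\equiv1\bmod h$, we have $\eta_X=1$.

Finally, a tensor functor takes a dual of $V$ to a dual of $V^\varphi$, and duals
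are unique up to an isomorphism compatible with evaluation and coevaluation. So
our functor carries the RT functor of $V\in\D_f$ to that of $V^\varphi$, up to
isomorphisms attached to the two ends of a tangle. These do not change the scalar
assigned to a link or a $(1,1)$-tangle. By \S\ref{SS:Q} and \S\ref{SS:Z} this
proves both equalities.
\end{proof}

If a singular link has $k$ double points and chord diagram $D$, its Kontsevich
integral is $h^kD$ modulo $h^{k+1}$, and likewise for $(1,1)$-tangles. So we also
recover the following result of \cite{G}.

\begin{corollary}
The coefficient of $h^k$ in $Q_{\g,V}$ (resp.\ $\widehat Q_{\g,V}$) is a Vassiliev
invariant of type $k$. Its weight system is the degree $k$ part of $W_{\g,V}$
(resp.\ $\widehat W_{\g,V}$).
\end{corollary}

\subsection{General theorem}

No step above depends on the classification or on the choice of Dynkin diagram.
The proof therefore gives the following.

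\begin{theorem}
Let $\g$ be a finite dimensional Lie superalgebra with a nondegenerate even
supersymmetric invariant form, satisfying {\rm(G1)--(G3)}. Let $\Uh$ be a ribbon
Hopf superalgebra, presented as in \S\ref{SS:Q}, which satisfies {\rm(U1)} and
{\rm(U2)} and whose ribbon element is $1$ modulo $h$. Then the conclusions of
Theorems \ref{T:iso} and \ref{T:main} hold for $\g$.
\end{theorem}

In particular $\mathfrak{gl}(m|n)$, which is used in \cite{G} to study the
Links--Gould invariant, needs no separate treatment.

\end{document}
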